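# The last Kozlov–Treshchev system is the average of two Toda lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that the last system in the Kozlov–Treshchev list is completely integrable. Its Hamiltonian is the average of two classical Toda Hamiltonians, and its integrals are the averages of theirs. The integrals commute by a degree count.

## 1. The theorem and earlier proofs

Consider, on $\mathbb R^{2n}$ with its canonical Poisson bracket,

$$
H=\frac12\sum_{j=1}^n p_j^2+\sum_{j=1}^{n-1}e^{q_j-q_{j+1}}+e^{q_{n-1}+q_n}+e^{-q_1}+e^{-2q_1}. \tag{1}
$$

Let $\sigma_k$ denote the $k$-th elementary symmetric polynomial.

**Theorem.** *For every $n\ge2$, the Hamiltonian (1) has integrals $F_1=2H,F_2,\dots,F_n$ with the following properties.*

1. *Each $F_k$ is a real polynomial in the momenta and the exponentials occurring in (1). It has degree $2k$ in $p$, with leading form $\sigma_k(p_1^2,\dots,p_n^2)$.*
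2. *The $F_k$ are independent almost everywhere, and so are their leading forms.*
3. *$\{F_j,F_k\}=0$ for all $j,k$.*

*Thus $H$ is integrable in the sense of both Birkhoff and Liouville. The same holds with arbitrary real coefficients in front of the exponentials.*

**Earlier proofs.** Kozlov and Treshchev [5] found (1) in their classification of Birkhoff integrable systems and conjectured its integrability. I know of three routes to the result.

- Damianou and Papageorgiou [3] construct a complex $2n\times2n$ Lax pair for (1) by modifying the square of the $D_n$ Toda Lax matrix. They leave its verification as a calculation and quote involution from [5, Lemma 5]. Their integrals have leading forms proportional to $\sum_j p_j^{2k}$. Newton's identities convert our $F_k$ into integrals of that form.
- The system is a limiting case of Inozemtsev's Toda lattice with boundary terms [4]. Oshima [8] obtains explicit integrals for such lattices by degenerating those of the elliptic Calogero–Moser system.
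- One can combine Sklyanin's constant solution of the reflection equation [10] with the dynamical solution describing a $D_n$ end [6, 7]. This is the shortest complete earlier route I know. It requires the quadratic $r$-matrix bracket for the bulk, the reflection equation for both boundary matrices, and Sklyanin's commutativity theorem.

**What is new.** The contribution is the proof. All three routes build a structure that accommodates $e^{-q_1}$ and $e^{-2q_1}$ simultaneously. We show that this is unnecessary. Keeping just one of the two terms gives a classical Toda lattice. The characteristic polynomials of these two lattices differ by a function independent of $p_1$, and this alone forces their average to be conserved. Involution then follows from the inequality $4n-3<4n-2$.

We need no Lax pair for (1), no $r$-matrix or reflection equation, and no limiting procedure. No result from the references is assumed. In particular, Step 1 reproves the textbook Lax equation for the two classical lattices.

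## 2. Proof

### Notation

Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $\mathbb R^n$. Using two extra labels $a,b$, put

$$
v_j=\varepsilon_j-\varepsilon_{j+1}\ \ (1\le j<n),\qquad v_n=\varepsilon_{n-1}+\varepsilon_n,\qquad v_a=-\varepsilon_1,\qquad v_b=-2\varepsilon_1 .
$$

Let $c_i=\kappa_i e^{(v_i,q)}$, with arbitrary real constants $\kappa_i$. For $s\in\{a,b\}$ put

$$
I_s=\{1,\dots,n,s\},\qquad H_s=\tfrac12|p|^2+\sum_{i\in I_s}c_i .
$$

We prove the theorem for
$$H=\tfrac12(H_a+H_b).$$
The choice $\kappa_1=\dots=\kappa_n=1$, $\kappa_a=\kappa_b=2$ gives (1).

By the chain rule, the bracket of two polynomials in $p$ and $c$ is

$$
\{F,G\}=\sum_i c_i\left(\frac{\partial F}{\partial c_i}\,(v_i,\nabla_pG)-\frac{\partial G}{\partial c_i}\,(v_i,\nabla_pF)\right). \tag{2}
$$

In Steps 1–3 we regard the $p_j$ and $c_i$ as independent variables, with the bracket (2).

### Step 1. The two classical lattices

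The Hamiltonians $H_a$ and $H_b$ are the Toda lattices of types $B_n^{(1)}$ and $A_{2n-1}^{(2)}$. We recall their standard Lax equations [1, 2, 9].

Index rows and columns by $-n,\dots,n$, and write $e_{r,t}$ for the matrix units. Put $h(p)=\sum_{j=1}^n p_j(e_{j,j}-e_{-j,-j})$ and

$$
\begin{aligned}
E_j&=e_{j,j+1}-e_{-j-1,-j}\quad(1\le j<n), & E_n&=e_{n-1,-n}-e_{n,1-n},\\
E_a&=e_{0,1}-e_{-1,0}, & E_b&=\sqrt2\,e_{-1,1}.
\end{aligned}
$$

For $i,j\in I_s$ we have the usual relations

$$
[h(p),E_i]=(v_i,p)E_i,\qquad [E_i,E_i^T]=h(v_i),\qquad [E_i,E_j^T]=0\quad(i\ne j). \tag{3}
$$

The first two are read off from the definitions. In the third, both products vanish unless $E_i$ and $E_j$ occupy a common row or column. Within $I_s$ this happens only for the pair $\{n-1,n\}$, where $E_{n-1}E_n^T=e_{-n,n}=E_n^TE_{n-1}$.

Define

$$
B_s=\sum_{i\in I_s}c_iE_i,\qquad L_s=h(p)+B_s+\sum_{i\in I_s}E_i^T,\qquad \tau_s=\det(u-L_s),
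$$

where $u$ is a parameter. The equations of motion of $H_s$ are $\dot c_i=(v_i,p)c_i$ and $\dot p=-\sum_{i\in I_s}c_iv_i$. By (3),

$$
[L_s,B_s]=\sum_{i\in I_s}(v_i,p)c_iE_i-\sum_{i\in I_s}c_ih(v_i)=\dot L_s .
$$

A Lax equation preserves the characteristic polynomial, so

$$
\{\tau_a,H_a\}=\{\tau_b,H_b\}=0. \tag{4}
$$

### Step 2. Averaging

**Lemma.** *The difference $\tau_a-\tau_b$ does not depend on $p_1$.*

*Proof.* For $r=\pm1$, let $M_r^s$ be the principal minor of $u-L_s$ obtained by deleting the index $r$. The variable $p_1$ occurs only in the diagonal entries $u-p_1$ and $u+p_1$, so

$$
\frac{\partial\tau_s}{\partial p_1}=M^s_{-1}-M^s_{1}.
$$

Deleting $r$ removes the entries coming from $E_b$ and $E_b^T$. Of those coming from $E_a$ and $E_a^T$, it leaves two, in positions $(0,-r)$ and $(-r,0)$, with product $c_a$. These are the only remaining off-diagonal entries in row and column $0$.

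A permutation contributing to $M_r^a$ therefore either fixes $0$ or interchanges $0$ and $-r$. This gives

$$
M^a_r=M^b_r-c_a\Delta ,
$$

where $\Delta$ is the principal minor obtained by deleting $-1,0,1$. The term $c_a\Delta$ is the same for both values of $r$, so $M^a_{-1}-M^a_1=M^b_{-1}-M^b_1$. ∎

Both $v_a$ and $v_b$ are multiples of $\varepsilon_1$. By (2) and the lemma, $\tau_a-\tau_b$ therefore commutes with $H_a-H_b=c_a-c_b$. Bilinearity and (4) now give

$$
\{\tau_a+\tau_b,\,H_a+H_b\}=2\{\tau_a,H_a\}+2\{\tau_b,H_b\}-\{\tau_a-\tau_b,\,H_a-H_b\}=0 .
$$

Hence $\tau=\frac12(\tau_a+\tau_b)$ is an integral of $H$ for every $u$.

### Step 3. The integrals

Give each $p_j$ weight $1$ and each $c_i$ weight $2$. By (2), the bracket of homogeneous polynomials of weights $l$ and $m$ has weight $l+m-1$. Since $H$ is homogeneous, every homogeneous component of an integral is an integral. For $1\le k\le n$, define

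$$
F_k=\text{the weight }2k\text{ component of the coefficient of }u^{2n+1-2k}\text{ in }(-1)^k\tau .
$$

The terms of $F_k$ containing no $c_i$ come from terms of $\tau$ of total degree $2n+1$ in $(u,p)$. In either determinant, such terms arise only from the diagonal product $u\prod_j(u^2-p_j^2)$. Thus

$$
F_k=\sigma_k(p_1^2,\dots,p_n^2)+\text{terms of lower degree in }p. \tag{5}
$$

In particular, $F_1-2H=\sum_i\gamma_ic_i$ for some constants $\gamma_i$. Its bracket with $H$ is $\sum_i\gamma_i(v_i,p)c_i$, which must vanish. So all $\gamma_i=0$, and $F_1=2H$. This proves property 1.

### Step 4. Independence

From now on, substitute $c_i=\kappa_ie^{(v_i,q)}$. By (5), the part of $\det(\partial F_k/\partial p_j)$ of highest degree in $p$ is the Jacobian of the leading forms, namely

$$
2^n\,p_1\cdots p_n\prod_{i<j}(p_i^2-p_j^2).
$$

This is a nonzero polynomial, which proves property 2.

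### Step 5. Involution

We first show that *a nonempty sum of the vectors $v_i$, with repetitions allowed, can vanish only if it has at least $2n-1$ terms.*

Suppose $\sum_i m_iv_i=0$, with integers $m_i\ge0$ not all zero, and put $d=m_a+2m_b$. Taking inner products with $(1,\dots,1)$ and with $(n-1,n-2,\dots,0)$ gives

$$
d=2m_n,\qquad m_1+\dots+m_n=(n-1)d .
$$

If $d=0$, all the $m_i$ vanish. So $d\ge2$, and $\sum_i m_i\ge2(n-1)+1$, as claimed.

Now let $G=\{F_j,F_k\}$ with $j<k\le n$. By (2), every monomial of $G$ contains at least one factor $c_i$. It contains fewer than $2n-1$ such factors, counted with multiplicity, because its weight is

$$
2j+2k-1\le4n-3<2(2n-1).
$$

By the claim, $G$ is therefore a finite sum

$$
G=\sum_{w\ne0}g_w(p)\,e^{(w,q)}
$$

over distinct *nonzero* vectors $w$, with polynomial coefficients $g_w$.

Suppose $G\ne0$. Let $N$ be the largest degree of the $g_w$, and let $g_w^{(N)}$ be the part of $g_w$ of degree $N$. The part of $\{G,H\}$ of degree $N+1$ in $p$ comes from the kinetic energy alone, and equals

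$$
\sum_{w\neq0}(w,p)\,g_w^{(N)}(p)\,e^{(w,q)} .
$$

It is nonzero, since distinct exponentials are linearly independent. But $\{G,H\}=0$ by the Jacobi identity. This contradiction shows that $G=0$, which proves property 3 and the theorem. ∎

## 3. An example

For $n=2$ the construction gives

$$
F_2=Q^2+c_a(p_2^2+c_1+c_2)+c_b\,p_2^2,\qquad Q=p_1p_2-c_1+c_2 .
$$

Along the flow of $H$, the three summands have derivatives $(c_a+2c_b)p_2Q$, $-c_ap_2Q$ and $-2c_bp_2Q$, which add up to zero.
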